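\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\title[A short derivation of the two-point Schramm observable]{A short derivation of Schramm's two-point observable for SLE$_{8/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ee}{\epsilon}
\let \le \leqslant
\let \ge \geqslant
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The probability that chordal SLE$_{8/3}$ passes to the left of two given points was predicted by Simmons and Cardy. Beliaev and Johansson Viklund proved the prediction by fitting an ansatz to a partial differential equation. We give a simpler proof, which derives the formula directly. The covariance of the two left-passage events is the expected quadratic covariation of two one-point martingales. When time is measured by the cross-ratio of the two points and their reflections, optional stopping gives the expected rate of covariation explicitly, and a single elementary integral remains.
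\end{abstract}

\maketitle

\section{Introduction and Results}
The Schramm--Loewner evolution (SLE$_\kappa$) describes the scaling limits of interfaces in many critical planar models. It is driven by a one-dimensional Brownian motion, so questions about the curve can often be answered by stochastic calculus. An event involving one point of the half-plane usually leads to an ordinary differential equation. With two points one faces a partial differential equation, and explicit answers are rare.

The basic example is the side on which the curve passes a point, whose law was computed by Schramm \cite{Sch}. For $\kappa=8/3$, Simmons and Cardy \cite{SiCa} used conformal field theory to predict the joint law for two points. Their formula was proved by Beliaev and Johansson Viklund \cite{BJV}, who applied it to SLE bubbles. It was later used by Han, Wang, and Zinsmeister \cite{HWZ} to study the Brownian loop measure, and Alekseev \cite{Al} has treated more points by Coulomb gas methods, at a physical level of rigor. The only rigorous proof known to us is the one in \cite{BJV}. It takes from \cite{SiCa} the form of the answer, up to an unknown function of one variable, and inserts it into a second-order equation in four variables. The resulting ordinary differential equation is solved by hypergeometric functions, the constant of integration is fixed by Kummer's connection formula, and a martingale argument identifies the solution with the probability.

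In this note we compute the probability without knowing its form in advance, see Theorem~\ref{mainthm}. Let $\theta_t$ and $\varphi_t$ be the arguments of the two points under the centered Loewner flow. Their cosines are martingales which converge to $\pm1$ according to the side on which the curve passes, so what we need is their expected quadratic covariation. The covariation equals $\frac13\int \sin\theta_t\sin\varphi_t\,d\log\sigma_t$, where $\sigma_t$ is a cross-ratio which increases with $t$. The integrand becomes a local martingale when multiplied by an algebraic function of $\sigma_t$. Hence, if we use $\sigma_t$ as the clock, optional stopping gives the mean of the integrand at each instant, and we only have to integrate.

The argument needs no ansatz, no differential equation for the probability, and no connection formula or matching of boundary values. The stochastic calculus takes a few lines, all of which are written out, and it yields Schramm's one-point formula for $\kappa=8/3$ on the way. The hypergeometric function enters only at the end, through Euler's integral, to put the answer in its customary form. In Section~\ref{application} we use the integral form to recover the probability that the curve separates two nearby points. Apart from the definition of SLE, we rely only on the basic path properties established by Rohde and Schramm \cite{RoSch}, which are recalled below.

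\subsection{Acknowledgements}
The formula and the variable $\sigma$ are due to Simmons and Cardy. Expressing a quadratic covariation through Hadamard's variation of the Green function (here a multiple of $\log\sigma$) is an idea from the couplings of SLE with the free field, see \cite{SchSh}, \cite{Du}, and \cite{IK}. The local martingale \eqref{N} is, up to a constant, the one in Theorem~6 of Schramm and Wilson \cite{SW} with two interior force points of weight $-8/3$; we verify it directly. Our contribution is the observation that these ingredients, with $\sigma$ as the clock, determine the two-point function.

\section{Two-Point Function}
Let $U_t=\sqrt{8/3}\,B_t$, with $B$ a standard Brownian motion. Denote by $(g_t)$ the chordal Loewner chain in the upper half-plane $\HH$ driven by $U$, and by $\gamma$ the SLE$_{8/3}$ path which generates it. Fix $z=x+iy$ and $w=u+iv$ in $\HH$. By \cite{RoSch}, almost surely $\gamma$ is a simple curve from $0$ which satisfies $\gamma(0,\infty)\subset\HH$, tends to $\infty$, and avoids $z$ and $w$. Thus $z_t=g_t(z)-U_t$ and $w_t=g_t(w)-U_t$ lie in $\HH$ for all $t\ge0$, and
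\begin{equation}\label{LE}
dz_t=\frac{2}{z_t}\,dt-dU_t,\qquad dw_t=\frac{2}{w_t}\,dt-dU_t,\qquad d\langle U\rangle_t=\frac83\,dt.
\end{equation}
We write $y_t,v_t$ for the imaginary parts of $z_t,w_t$, and $\theta_t,\varphi_t\in(0,\pi)$ for their arguments.

The path \textbf{passes to the left} of $z$ if $z$ lies in the component of $\HH\setminus\gamma$ which borders the positive real axis. Put $\xi_z=1$ in this case and $\xi_z=-1$ otherwise, and define $\xi_w$ likewise. We recall the standard fact (compare Lemma~3 of \cite{Sch}) that almost surely
\begin{equation}\label{limit}
\cos\theta_t\to\xi_z,\qquad \cos\varphi_t\to\xi_w\qquad\text{as } t\to\infty.
\end{equation}
Indeed, by conformal invariance $\theta_t/\pi$ is the probability that a planar Brownian motion from $z$ leaves $\HH\setminus\gamma[0,t]$ through the negative real axis or the left side of $\gamma[0,t]$. The Brownian path stopped on $\mathbb{R}$ is bounded, so it misses $\gamma[t,\infty)$ for large $t$. Therefore $\theta_t/\pi$ converges to the corresponding probability for the whole curve, which is $0$ if $\xi_z=1$ and $1$ if $\xi_z=-1$. In particular, our definition of left passage agrees with the one by harmonic measure used in \cite{BJV}.

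\begin{Theorem}[\cite{SiCa}, \cite{BJV}]\label{mainthm}
For all $z=x+iy$ and $w=u+iv$ in $\HH$, the probability that $\gamma$ passes to the left of both $z$ and $w$ equals
\begin{equation}\label{formula}
\left(\frac12+\frac{x}{2|z|}\right)\left(\frac12+\frac{u}{2|w|}\right)
\left(1+\frac{y}{x+|z|}\,\frac{v}{u+|w|}\,G(\sigma)\right),
\end{equation}
where
\[
\sigma=\frac{|z-w|^2}{|z-\overline w|^2},\qquad
G(\sigma)=1-\sigma\,{}_2F_1(1,4/3;5/3;1-\sigma).
\]
\end{Theorem}

\begin{remark}
For $z=w$, the value $G(0)$ is understood as the limit $G(0+)=1$, see \eqref{beta} below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\emph{One point.} Write $1/z_t=a-ib$ and $1/w_t=\alpha-i\beta$, suppressing the dependence on $t$. Then $b,\beta>0$ and $a\sin\theta_t=b\cos\theta_t$. By \eqref{LE} and It\^o's formula, $d\log z_t=\frac23z_t^{-2}\,dt-z_t^{-1}\,dU_t$, and the imaginary part of this is $d\theta_t=b\,dU_t-\frac43ab\,dt$. Hence
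\begin{align}
d\cos\theta_t&=-\sin\theta_t\,d\theta_t-\tfrac43b^2\cos\theta_t\,dt=-b\sin\theta_t\,dU_t,\label{cos}\\
d\sin\theta_t&=\cos\theta_t\,d\theta_t-\tfrac43b^2\sin\theta_t\,dt
=\sin\theta_t\left(a\,dU_t-\tfrac43(a^2+b^2)\,dt\right).\label{sin}
\end{align}
The same formulas hold for $\varphi_t$, with $\alpha,\beta$ in place of $a,b$. The two cosines are therefore bounded martingales, and \eqref{limit} gives
\begin{equation}\label{moments}
\EE[\xi_z]=\cos\theta_0,\qquad \EE[\xi_w]=\cos\varphi_0,\qquad
\Cov(\xi_z,\xi_w)=\EE\left[\langle\cos\theta,\cos\varphi\rangle_\infty\right].
\end{equation}

\medskip\noindent
\emph{Two points.} Assume for now that $z\ne w$, and set
\[
S_t=\sin\theta_t\sin\varphi_t,\qquad
\sigma_t=\frac{|z_t-w_t|^2}{|z_t-\overline w_t|^2}\in(0,1),\qquad
h(s)=\frac{s^{1/3}}{(1-s)^{2/3}}.
\]
The driving function cancels from differences. For instance, $\partial_t\log(z_t-w_t)=-2/(z_tw_t)$ by \eqref{LE}. In this way we get
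\begin{equation}\label{differences}
\begin{aligned}
\partial_t\log|z_t-w_t|&=-2(a\alpha-b\beta),&\qquad \partial_t\log y_t&=-2(a^2+b^2),\\
\partial_t\log|z_t-\overline w_t|&=-2(a\alpha+b\beta),&\qquad \partial_t\log v_t&=-2(\alpha^2+\beta^2).
\end{aligned}
\end{equation}
We draw two conclusions. First, $\partial_t\log\sigma_t=8b\beta>0$. So $\sigma_t$ is strictly increasing, and by \eqref{cos},
\begin{equation}\label{bracket}
d\langle\cos\theta,\cos\varphi\rangle_t=\frac83\,b\beta\,S_t\,dt=S_t\,\frac{d\sigma_t}{3\sigma_t}.
\end{equation}
Second, put $q=(a-\alpha)^2+b^2+\beta^2$. Since $1-\sigma_t=4y_tv_t/|z_t-\overline w_t|^2$, \eqref{differences} shows that
\[
\partial_t\log h(\sigma_t)=\frac23\,\partial_t\log\frac{|z_t-w_t|\,|z_t-\overline w_t|}{4y_tv_t}=\frac43\,q,
\]
while \eqref{sin} and the product rule give $dS_t=S_t\left((a+\alpha)\,dU_t-\frac43q\,dt\right)$. The two rates cancel, so
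\begin{equation}\label{N}
N_t=h(\sigma_t)\,S_t\quad\text{is a local martingale.}
\end{equation}

\medskip\noindent
\emph{The cross-ratio as a clock.} For $\sigma<s<1$, let $T_s=\inf\{t:\sigma_t=s\}$, which may be infinite. As $h$ is increasing, $0\le N_{t\wedge T_s}\le h(s)$, so the stopped process is a bounded martingale. On the event $\{T_s=\infty\}$ it tends to $0$, because $S_t\to0$ by \eqref{limit}. Optional stopping therefore yields
\begin{equation}\label{stopping}
\EE\left[S_{T_s};\,T_s<\infty\right]=S_0\,\frac{h(\sigma)}{h(s)}.
\end{equation}
Insert \eqref{bracket} into \eqref{moments}, substitute $s=\sigma_t$ along each path, and apply Tonelli's theorem and \eqref{stopping}:
\begin{equation}\label{cov}
\Cov(\xi_z,\xi_w)=\EE\int_0^\infty S_t\,\frac{d\sigma_t}{3\sigma_t}
=\int_\sigma^1\EE\left[S_{T_s};\,T_s<\infty\right]\frac{ds}{3s}
=S_0\int_\sigma^1\frac{h(\sigma)}{h(s)}\,\frac{ds}{3s}.
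\end{equation}

\medskip\noindent
\emph{Rewriting the answer.} The last integral is $G(\sigma)$. To see this, integrate by parts and then substitute $s=\sigma/(1-(1-\sigma)r)$:
\begin{equation}\label{beta}
\begin{aligned}
\frac{h(\sigma)}3\int_\sigma^1s^{-4/3}(1-s)^{2/3}\,ds
&=1-\frac23\,h(\sigma)\int_\sigma^1\bigl(s(1-s)\bigr)^{-1/3}\,ds\\
&=1-\sigma\cdot\frac23\int_0^1(1-r)^{-1/3}\bigl(1-(1-\sigma)r\bigr)^{-4/3}\,dr.
\end{aligned}
\end{equation}
The factor multiplying $\sigma$ in the second line is Euler's integral for ${}_2F_1(1,4/3;5/3;1-\sigma)$. Thus
\begin{equation}\label{covG}
\Cov(\xi_z,\xi_w)=\sin\theta_0\sin\varphi_0\,G(\sigma).
\end{equation}
The first line of \eqref{beta} shows that $G(0+)=1$. So \eqref{covG} also holds for $z=w$, when the covariance is $1-\cos^2\theta_0$. Finally, by \eqref{moments} and \eqref{covG},
\begin{align*}
\PP\{\xi_z=\xi_w=1\}&=\tfrac14\,\EE\left[(1+\xi_z)(1+\xi_w)\right]\\
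&=\tfrac14(1+\cos\theta_0)(1+\cos\varphi_0)+\tfrac14\sin\theta_0\sin\varphi_0\,G(\sigma).
\end{align*}
This is \eqref{formula}, since $e^{i\theta_0}=(x+iy)/|z|$ and $e^{i\varphi_0}=(u+iv)/|w|$.
\end{proof}

\begin{remark}
The ansatz used in \cite{BJV} says that the covariance is $\sin\theta_0\sin\varphi_0$ times a function of $\sigma$ alone. Identity \eqref{stopping} explains why this is so: each value of the clock contributes a term of that form. The function $h$ solves the homogeneous part of the ordinary differential equation in \cite{BJV}, and the boundary condition imposed there corresponds to the fact that the clock cannot pass $1$.
\end{remark}

\section{Application to Nearby Points}\label{application}
The integral form of $G$ displays the behavior of the two-point function near the diagonal. We illustrate this with the following asymptotics, which appear in the closing remark of \cite{BJV}.

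\begin{corollary}
Let $z=x+iy\in\HH$ and $|\eta|=1$. As $\ee\to0+$,
\[
\PP\{\gamma\text{ separates }z+\ee\eta\text{ from }z-\ee\eta\}
\sim\frac{\Gamma(2/3)^2}{3\,\Gamma(4/3)}\left(\frac{\ee}{y}\right)^{2/3}\sin^2(\arg z).
\]
\end{corollary}

\begin{proof}
For any two points $z,w\in\HH$, we get from \eqref{moments}, \eqref{covG}, and the first line of \eqref{beta} that
\[
\PP\{\xi_z\ne\xi_w\}=\frac{1-\EE[\xi_z\xi_w]}2
=\sin^2\frac{\theta_0-\varphi_0}2+\frac{S_0\,h(\sigma)}3\int_\sigma^1\bigl(s(1-s)\bigr)^{-1/3}\,ds.
\]
For the pair $z\pm\ee\eta$ the first term is $O(\ee^2)$. In the second, $S_0\to\sin^2(\arg z)$, $h(\sigma)\sim(\ee/y)^{2/3}$, and the integral tends to the beta integral $\Gamma(2/3)^2/\Gamma(4/3)$.
\end{proof}

\end{document}
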